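\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\R}{\mathbb R}
\newcommand{\bfv}{{\bf v}}
\newcommand{\bfw}{{\bf w}}
\newcommand{\bfu}{{\bf u}}
\newcommand{\bfU}{{\bf U}}
\newcommand{\bfn}{{\bf n}}
\newcommand{\DD}{{\mathsf D}}
\newcommand{\LL}{{\cal L}}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\wt}{\widetilde}
\newcommand{\step}[1]{\medskip\noindent{\bf #1.}}
\newcommand{\pf}{\noindent{\bf Proof.} }
\newcommand{\eop}{\hfill$\square$\medskip}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}

\begin{document}
\title{\bf The First Singularity of a Pressureless Gas\\ Beyond the Generic Case}
\author{Claude}
\date{Autonomous unpublished manuscript}
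\maketitle

\noindent{\bf Abstract:} We study how mass begins to concentrate in a pressureless gas with analytic initial data. The known constructions, in dimensions two and three, require the blow-up time to have a nondegenerate minimum. We prove, in every dimension, that a singular hypersurface with a convergent Puiseux expansion at its rim is formed if and only if this minimum has locally constant order along the direction of collapse. Every even order is allowed, and no nondegeneracy is needed in the other directions. We then show that analyticity alone is not enough. In the plane, if the minimum is degenerate along the direction of collapse and otherwise generic, there is no solution with finitely many singular curves, possibly branching, whose slope and tangential velocity gradient stay below the scale-invariant rates. This already happens for polynomial data.

\section{Introduction}

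A gas without pressure in $\R^n$, $n\ge2$, is governed by the conservation of mass and momentum:
\begin{equation}\label{SP}
\partial_t\rho+\dv(\rho\bfv)=0,\qquad \partial_t(\rho\bfv)+\dv(\rho\bfv\otimes\bfv)=0,
\end{equation}
\begin{equation}\label{ic}
\rho(0,x)=\bar\rho(x),\qquad \bfv(0,x)=\bfw(x).
\end{equation}
Before any collision takes place, the particle issued from $x$ is found at $x+t\bfw(x)$, where the density equals $\bar\rho(x)/\det(I+tD\bfw(x))$. The classical solution ends when this determinant reaches zero. From then on, one expects the colliding particles to accumulate on a hypersurface.

We take $\bar\rho,\bfw$ analytic near a point $x_0$, and always assume:
\begin{itemize}
\item[{\bf (A1)}] {\it $\bar\rho(x_0)>0$. The smallest real eigenvalue $\lambda_1(x_0)$ of $D\bfw(x_0)$ is negative and algebraically simple. Its analytic continuation $\lambda_1(x)$ has a local minimum at $x_0$, not necessarily strict.}
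\end{itemize}
Call $r_1(x)$ a corresponding analytic field of eigenvectors, $\tau(x)=-1/\lambda_1(x)$ the blow-up time, and $t_0=\tau(x_0)$. For $n=2$, Bressan, Chen and Huang \cite[Theorem 5.1]{BCH2} continued the solution beyond $t_0$ as a piecewise analytic solution containing a singular curve. The case $n=3$ is due to Chen, El-Katri and Huang \cite[Theorem 5.1]{CEH}. Both theorems assume that the eigenvalues are real and distinct, and that the Hessian $D^2\lambda_1(x_0)$ is positive definite.

Here we ask how much of the Hessian condition is really needed. For existence we replace it by a condition of constant order.
\begin{itemize}
\item[{\bf (A2)}] {\it Near $x_0$ one has $\nabla\lambda_1\cdot r_1=g^{2k-1}$, where $k\ge1$ is an integer and $g$ is analytic, with $g(x_0)=0$ and $\nabla g(x_0)\cdot r_1(x_0)>0$.}
\end{itemize}
For $k=1$ this is the single inequality
\begin{equation}\label{cusp}
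D^2\lambda_1(x_0)(r_1,r_1)>0 .
\end{equation}
It allows a Hessian of rank one, and a first singularity that appears simultaneously on a whole curve or hypersurface. For $k\geq2$ it covers singularities of higher order, such as the one produced by $x+\bfw(x)=(x_1+x_2^2,\,x_2^{2k+1})$ with an arbitrary positive analytic density.

One may hope to dispense with (A2) as well, at the price of letting the singular set branch. We disprove this, within the class of {\it regular} solutions defined in Section~\ref{s:2}. Let $n=2$, and let $l_1,l_2$ be left eigenvectors of $D\bfw(x_0)$. The functions
\[
\sigma=l_1\cdot(x-x_0),\qquad z=l_2\cdot\bigl(x-x_0+t_0(\bfw(x)-\bfw(x_0))\bigr)
\]
are local coordinates. The generic way for (\ref{cusp}) to fail is the following.
\begin{itemize}
\item[{\bf (A3)}] {\it One has $l_2\cdot D^2\bfw(x_0)(r_1,r_1)\ne0$, and
\[
\lambda_1=\lambda_1(x_0)+c_0\sigma^4+c_1z\sigma^2+c_2z^2+O(|\sigma|^5+|z|^{5/2}),\qquad c_0>0,\quad 0<c_1^2<4c_0c_2 .
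\]}
\end{itemize}
An example, with $x_0=0$ and $t_0=1$, is given by
\begin{equation}\label{ex}
\bar\rho\equiv1,\qquad \bfw(x)=\bigl(x_2^2,\ -x_2+x_2^5-zx_2^3+z^2x_2\bigr),\qquad z=x_1+x_2^2 ,
\end{equation}
for which $\det(I+D\bfw)=5x_2^4-3zx_2^2+z^2$.

We now describe the contents of the paper. Section~\ref{s:2} fixes the notion of solution and derives the balance laws on the singular set. In Section~\ref{s:3} we prove that, in every dimension, (A2) is necessary and sufficient for the formation of a singular hypersurface having a convergent expansion in fractional powers at its rim (Theorem~\ref{t:ex}). This contains the two existence theorems quoted above. Following \cite{BCH2}, we reduce the problem to a system of Briot--Bouquet type. Our unknowns are different: they measure the failure of the one-dimensional formulas for mass and momentum. The system then becomes triangular, with eigenvalues $-1$, $-2$, $-2k-2$.

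The last two sections concern data satisfying (A3). Section~\ref{s:4} shows that, to leading order, a regular solution would consist of two curves merging into a third. In Section~\ref{s:5} we prove that no regular solution exists (Theorem~\ref{t:non}). Informally, the merging leaves a nonsmooth term, proportional to $z_+^{7/2}$, in the tangential momentum of the third curve, and this is incompatible with the non-hyperbolic equations governing that curve. As a consequence, for $n=2$ the inequality (\ref{cusp}) describes exactly the interior, among data satisfying (A1), of the set of data admitting a regular solution (Corollary~\ref{c:sharp}). The non-existence theorem is proved only in the plane. It does not exclude wilder weak solutions, containing for instance point masses or infinitely many curves.

Concentration on hypersurfaces goes back to Zeldovich's model of large-scale structure \cite{Z}. The evolution equations for such a hypersurface are derived in \cite{AR,BCH1,Sh}, and their lack of hyperbolicity was pointed out in \cite{BCH1}. In one space dimension, sticky solutions exist without any nondegeneracy assumption \cite{BG,ERS}. For one-dimensional scalar conservation laws, shocks issuing from degenerate blow-up points were constructed in \cite{YZ}. In several dimensions, earlier examples of non-existence of sticky solutions \cite{BN} rely on infinitely many particles, or on discontinuous data.

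\section{Balance laws on a singular hypersurface}\label{s:2}

By a Galilean transformation and an affine change of the space variables, we can assume
\[
x_0=0,\qquad \bfw(0)=0,\qquad D\bfw(0)=\operatorname{diag}(B,-1/t_0),\qquad \det(I+t_0B)>0 .
\]
Split vectors according to $\R^n=\R^{n-1}\times\R$, writing $x=(x',x_n)$, $\bfw=(u,w)$, $\bfv=(v,\nu)$. For $(t,x)$ near $(t_0,0)$ we use the coordinates $t$, $z=x'+tu(x)$, $\sigma=x_n$, and regard $u,w$ as functions of $(t,z,\sigma)$. Set
\[
f=x_n+tw,\qquad R=\bar\rho/\det(I+tD_{x'}u).
\]
A free particle is thus located at $(z,f(t,z,\sigma))$, and $\bar\rho\,dx=R\,dz\,d\sigma$. From now on $\nabla$ and $\dv$ act on $z$. With $\LL=\partial_t+u\cdot\nabla$, free motion is expressed by
\begin{equation}\label{free}
\LL\bfw=0,\qquad \LL f=w,\qquad R_t+\dv(Ru)=0 .
\end{equation}
Moreover,
\begin{equation}\label{fs}
f_\sigma=\frac{\det(I+tD\bfw)}{\det(I+tD_{x'}u)}=(\tau-t)\cdot(\hbox{a positive analytic function}).
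\end{equation}

The next definition describes a gas in which particles move freely until they are absorbed by one of finitely many graphs $y_n=h_i(t,z)$. These graphs appear only where characteristics cross.

\begin{definition}\label{d:lay}
Let $\Omega$ be a neighborhood of $(t_0,0)$ in the $(t,z)$-space and let $\sigma_0>0$, both small. A {\bf layered solution} consists of the following.
\begin{itemize}
\item[(L1)] A relatively closed set $A\subset\Omega\times[-\sigma_0,\sigma_0]$ of absorbed particles, contained in $\{t\ge t_0,\ |\sigma|<\sigma_0\}$ and forward invariant under the flow of $\LL$. Outside $A$ one has $f_\sigma>0$.
\item[(L2)] Each section $A(t,z)$ is a finite union of disjoint intervals $I_i=[\sigma_i^-,\sigma_i^+]$, called layers, possibly reduced to points. Each layer contains a point where $f_\sigma\le0$, and $f$ takes the same value $h_i$ at its two ends. The function $Y$, equal to $h_i$ on $I_i$ and to $f$ outside $A$, is continuous in $(t,z,\sigma)$.
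\item[(L3)] Locally integrable densities $m_i\ge0$ and bounded measurable velocities $\bfv_i=(v_i,\nu_i)$. The free particles outside $A$, together with the masses $m_i\,dz$ located at $(z,h_i)$ and having velocity $\bfv_i$, form a distributional solution of (\ref{SP}) on $\Omega\times\R$.
\end{itemize}
\end{definition}

For $t<t_0$ this is the classical solution. Since $A$ is closed and $A(t_0,0)$ is a finite set, we are free to shrink $\sigma_0$ and then $\Omega$.

Let $\phi(\bfv)$ denote either the constant $1$ or a component of $\bfv$. Subtracting the identity satisfied by the free flow of all particles, we see that (L3) is equivalent to
\begin{equation}\label{weak}
\begin{split}
\sum_i\iint\Big\{&m_i\,\phi(\bfv_i)\,(\vp_t+\bfv_i\cdot\nabla_y\vp)(t,z,h_i)\\
&-\int_{I_i}R\,\phi(\bfw)\,(\vp_t+\bfw\cdot\nabla_y\vp)(t,z,f)\,d\sigma\Big\}\,dz\,dt=0
\end{split}
\end{equation}
for all such $\phi$ and all test functions $\vp(t,y)$, $y=(z,y_n)$.

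Consider an open set over which there is a single layer, with $\sigma^\pm,m,\bfv$ locally Lipschitz. Write $\DD=\partial_t+v\cdot\nabla$, and mark the values at $\sigma^\pm$ with a superscript. By (\ref{free}), every smooth $\psi(t,z,\sigma)$ satisfies
\begin{equation}\label{leib}
\partial_t\int_IR\psi\,d\sigma+\dv\int_IR\psi u\,d\sigma=\int_IR\,\LL\psi\,d\sigma+J^+\psi^++J^-\psi^-,
\end{equation}
where the incoming mass fluxes are
\begin{equation}\label{J}
J^\pm=\pm R^\pm(\partial_t+u^\pm\cdot\nabla)\sigma^\pm=\pm\frac{R^\pm}{f_\sigma^\pm}\Big(\DD h-w^\pm+(u^\pm-v)\cdot\nabla h\Big).
\end{equation}
The second expression, valid where $f^\pm_\sigma\neq0$, comes from differentiating $f(t,z,\sigma^\pm)=h$. We integrate by parts in (\ref{weak}), using (\ref{leib}) with $\psi=\phi(\bfw)\vp(t,z,f)$ and with $\psi=\phi(\bfw)$. The coefficients of $\vp_{y_n}(t,z,h)$ and of $\vp(t,z,h)$ must vanish separately. Hence, if $m>0$, (\ref{weak}) is equivalent to
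\begin{equation}\label{cons}
\begin{gathered}
\DD h=\nu,\\
\partial_t\Big(m\phi(\bfv)-\int_IR\phi(\bfw)\,d\sigma\Big)+\dv\Big(m\phi(\bfv)v-\int_IR\phi(\bfw)u\,d\sigma\Big)=0 .
\end{gathered}
\end{equation}
In non-conservative form,
\begin{equation}\label{RH}
\DD h=\nu,\qquad \DD m+m\dv v=J^++J^-,\qquad m\,\DD\bfv=\sum_\pm J^\pm(\bfw^\pm-\bfv).
\end{equation}
These are the equations of \cite{BCH1,BCH2}, written for a graph. The admissibility condition used there reads $J^\pm\ge0$.

Call $(t,z)$ an {\it ordinary point} if the number of layers is constant near it. The other points correspond to ends and junctions of the singular set.

\begin{definition}\label{d:reg}
For $n=2$, a layered solution is {\bf regular} if the following holds.
\begin{itemize}
\item[(R1)] Near each ordinary point, $\sigma_i^\pm,m_i,\bfv_i$ are Lipschitz and $m_i>0$. The number of non-ordinary points at time $t$ is bounded, uniformly for $t>t_0$.
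\item[(R2)] Each $\bfv_i(t,z)$ lies in the closed convex hull of the velocities $\bfw$ of the particles absorbed up to time $t$.
\item[(R3)] As $t\to t_0+$, uniformly over the ordinary points where the derivatives exist,
\[
(t-t_0)^{1/4}\,|\partial_zh_i|+(t-t_0)\,|\partial_zv_i|\longrightarrow0 .
\]
\end{itemize}
\end{definition}

Condition (R2) reflects the fact that sticky collisions average velocities. Condition (R3) lets the slope and the tangential velocity gradient blow up at any rate slower than the one left invariant by the scaling (\ref{zoom}) below. Corners are allowed.

\section{Singularity formation of constant order}\label{s:3}

\begin{theorem}\label{t:ex}
Let $n\ge2$, and let the initial data be analytic and satisfy {\bf (A1)}. The following are equivalent.
\begin{itemize}
\item[(i)] The assumption {\bf (A2)} holds.
\item[(ii)] There exist an analytic function $\theta(z)$, an integer $d\geq1$, and a layered solution with one layer where $t\ge\theta(z)$ and none elsewhere, such that $\sigma^\pm,m,\bfv$ are analytic functions of $\bigl((t-\theta(z))^{1/d},z\bigr)$ near $(0,0)$, and $\sigma^+=\sigma^-$ for $t=\theta(z)$.
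\end{itemize}
Under {\bf (A2)} there is such a solution with $d=2k$ and with the following additional properties. The functions $h$, $\bfv$ and $m/(t-\theta)^{1/2k}$ are analytic in $\bigl((t-\theta)^{1/k},z\bigr)$, the last one is positive, and $J^\pm>0$ for $t>\theta(z)$. If $n=2$ and $k=1$, the solution is regular.
\end{theorem}

We rely on a known result for systems of Briot--Bouquet type \cite{BaG,GT,Li}.

\medskip\noindent{\bf (BB)} {\it Let $H_0(z,U)$ and $H_1(s,z,U,Q)$ be analytic near the origin, with $H_0(z,0)=0$. Assume that no eigenvalue of $D_UH_0(0,0)$ is a positive integer. Then
\begin{equation}\label{BB}
sU_s=H_0(z,U)+sH_1(s,z,U,\nabla U),\qquad U(0,z)=0,
\end{equation}
has exactly one analytic solution near $(s,z)=(0,0)$.}
\medskip

\noindent{\bf Proof of Theorem~\ref{t:ex}.} {\bf 1.} We first express (A2) in terms of $f$. Let $\bar x$ be close to $0$, fix $t=\tau(\bar x)$, and call $(\bar z,\bar\sigma)$ the coordinates of $\bar x$. Normalize $r_1=(r',1)$, so that $r'(0)=0$, and parameterize the integral curve of $r_1$ through $\bar x$ by $p=\sigma-\bar\sigma$. Along this curve,
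\[
\frac d{dp}(z,f)=(1+t\lambda_1)\,(r',1).
\]
If $1+t\lambda_1=cp^j+O(p^{j+1})$, it follows that
\[
f(t,\bar z,\bar\sigma+p)-f(t,\bar z,\bar\sigma)=\frac c{j+1}\,(1-\nabla f\cdot r')\,p^{j+1}+O(p^{j+2}).
\]
Hence $f_\sigma(t,\bar z,\cdot)$ vanishes at $\bar\sigma$ to the same order, and with the same sign, as $\lambda_1-\lambda_1(\bar x)$ does along the curve.

Assume (A2). The hypersurface $\{g=0\}$ is transversal to $r_1$, and the map $x\mapsto x'+\tau(x)u(x)$ restricts to a local diffeomorphism on it. Therefore $\{(\tau(x),x):g(x)=0\}$ is an analytic graph $t=\theta(z)\ge t_0$, $\sigma=\sigma_*(z)$. Setting $T=t-\theta(z)$ and $p=\sigma-\sigma_*(z)$, we obtain
\begin{equation}\label{nf}
f=f_*(T,z)+a(z,p)\,p^{2k+1}-b(T,z,p)\,Tp ,
\end{equation}
with $a,b$ analytic and positive. The positivity of $b$ follows from (\ref{fs}).

\step2 Put $T=s^{2k}$, $h=f_*+s^{2k+1}G$, and $\sigma^\pm=\sigma_*+sP^\pm$. The equation $f=h$ becomes
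\[
a(z,sP)\,P^{2k+1}-b(s^{2k},z,sP)\,P=G .
\]
Call $a_0(z),b_0(z)$ the values of $a,b$ at $s=0$, and set $P_0=(b_0/a_0)^{1/2k}$. For $s=G=0$, the numbers $\pm P_0$ are simple roots. They extend to analytic functions $P^\pm(s,z,G)$, with
\begin{equation}\label{PG}
\partial_GP^\pm(0,z,0)=\frac1{2kb_0}.
\end{equation}

In the independent variables $(T,z)$, the expression $q_t+\dv(qv)$ becomes $(q\,\omega(v))_T+\dv(qv)$, where $\omega(v)=1-\nabla\theta\cdot v$ is close to $1$. Call $\bfw_*(z)$, $\bfw'_*(z)$, $R_*(z)$ the values of $\bfw$, $\bfw_\sigma$, $R\,\omega(u)$ at $T=p=0$. We replace $m,\bfv$ by the unknowns $\alpha\in\R$, $\beta\in\R^n$, defined by
\begin{equation}\label{ab}
\begin{aligned}
m\,\omega(v)&=\int_{\sigma^-}^{\sigma^+}R\,\omega(u)\,d\sigma+s\alpha,\\
m\,\omega(v)(\bfv-\bfw_*)&=\int_{\sigma^-}^{\sigma^+}R\,\omega(u)(\bfw-\bfw_*)\,d\sigma+s^2\beta .
\end{aligned}
\end{equation}
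Let $U=(\alpha,\beta,G)$. For $\sigma=\sigma_*+sP$ one has $\bfw-\bfw_*=sP\bfw'_*+O(s^2)$. Hence (\ref{ab}) gives $m=s\widehat m$ and $\bfv=\bfw_*+s\widehat\bfv$, where $\widehat m>0$ and $\widehat\bfv$ are analytic functions of $(s,z,U)$ near the origin. At $s=0$,
\[
\widehat\bfv=\frac{\frac12R_*\bigl((P^+)^2-(P^-)^2\bigr)\bfw_*'+\beta}{R_*(P^+-P^-)+\alpha}.
\]
In particular, by (\ref{PG}),
\begin{equation}\label{vG}
\widehat\bfv(0,z,0)=0,\qquad \partial_G\widehat\bfv(0,z,0)=\frac{\bfw'_*}{2kb_0}.
\end{equation}

\step3 The conservation laws in (\ref{cons}) now read
\[
(s\alpha)_T+\dv\Phi_0=0,\qquad (s^2\beta)_T+\dv\Phi_1-\bfw_*\dv\Phi_0=0,
\]
where $\Phi_0=mv-\int Ru\,d\sigma$ and $\Phi_1=m\bfv\otimes v-\int R\bfw\otimes u\,d\sigma$ are analytic in $(s,z,U)$ and divisible by $s$. Since $\partial_T=(2k)^{-1}s^{1-2k}\partial_s$, they take the form
\begin{equation}\label{e12}
s\alpha_s=-\alpha+s^{2k}(\cdots),\qquad s\beta_s=-2\beta+s^{2k-1}(\cdots).
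\end{equation}
Here and below, $(\cdots)$ stands for an analytic function of $(s,z,U,\nabla U)$.

Next, set $\Lambda(T,z,\bfv)=(\nu-v\cdot\nabla f_*)/\omega(v)-\partial_Tf_*$. The equation $\DD h=\nu$ and the identity $\LL f=w$ become
\begin{equation}\label{kin}
\Big(\partial_T+\frac{v\cdot\nabla}{\omega(v)}\Big)(h-f_*)=\Lambda(T,z,\bfv),\qquad
\Big(\partial_T+\frac{u\cdot\nabla}{\omega(u)}\Big)(f-f_*)=\Lambda(T,z,\bfw).
\end{equation}
By (\ref{nf}), at $T=0$ the left side of the second identity is $-b_0p+O(p^2)$. Therefore
\begin{equation}\label{Lam}
\Lambda(0,z,\bfw_*)=0,\qquad \Lambda_\bfv(0,z,\bfw_*)\cdot\bfw'_*=-b_0 .
\end{equation}
After division by $s$, the first equation in (\ref{kin}) becomes
\begin{equation}\label{e3}
sG_s=-(2k+1)G+2k\,\Lambda_\bfv(0,z,\bfw_*)\cdot\widehat\bfv(0,z,U)+s(\cdots).
\end{equation}
The system (\ref{e12}), (\ref{e3}) has the form (\ref{BB}). By (\ref{vG}) and (\ref{Lam}), $H_0(z,0)=0$ and $D_UH_0(z,0)$ is triangular, with diagonal entries $-1$, $-2$ and $-2k-2$. Thus (BB) provides an analytic solution $U$.

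\step4 For $T\geq0$ this yields $\sigma^\pm=\sigma_*\pm sP_0+O(s^2)$. The first formula in (\ref{J}) gives
\[
J^\pm=\frac{R_*P_0}{2k}\,s^{1-2k}\bigl(1+O(s)\bigr)>0 .
\]
Hence free trajectories cross the boundary of $A=\{T\ge0,\ \sigma^-\le\sigma\le\sigma^+\}$ inward. Those through the rim $T=p=0$ satisfy $p=O(T)$ and also enter $A$.

By (\ref{nf}), $f_\sigma=((2k+1)a+pa_p)p^{2k}-(b+pb_p)T$. In a small neighborhood this is positive outside $A$, because $(2k+1)a_0P_0^{2k}>b_0$. The equations (\ref{cons}) hold for $T>0$. Since $m$ and $\sigma^+-\sigma^-$ vanish at $T=0$, the integration by parts in (\ref{weak}) produces no boundary term. We have thus obtained a layered solution.

The equations (\ref{cons}) are unchanged if we replace $s$ by $-s$ and $m$ by $-m$, and exchange $\sigma^+$ with $\sigma^-$. Moreover $P^\pm(-s,z,-G)=-P^\mp(s,z,G)$. Hence $(\alpha,-\beta,-G)(-s,z)$ solves the same system as $U$. By uniqueness, $h$, $\bfv$ and $m/s$ are even in $s$, and thus analytic in $(s^2,z)$.

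If $n=2$ and $k=1$, then $h,\bfv$ are analytic in $(t,z)$, which gives (R3). The non-ordinary points solve $\theta(z)=t$, so (R1) follows from the analyticity of $\theta$. Finally, integrate (\ref{RH}) along $\dot z=v$, starting from the rim where $m=0$. Since $J^\pm>0$, we find that $\bfv$ is a weighted average of earlier values of $\bfw^\pm$. This gives (R2).

\step5 Conversely, assume (ii). At $t=\theta(z)$, the function $f_\sigma$ is positive except at the point $\sigma_*(z)=\sigma^\pm$, where it has a zero of finite even order $2k(z)$. For small $z$ one has $k(z)\le k(0)$.

Fix $z$. Near $T=p=0$ we can write $f_\sigma=\tilde a\,p^{2k(z)}-\tilde b\,T$, with $\tilde a,\tilde b>0$. The layer contains the set $\{f_\sigma\le0\}$, and $f_\sigma$ has zero mean on the layer. These two facts bound $\sigma^+-\sigma^-$ from below and from above by positive multiples of $T^{1/2k(z)}$. As an analytic function of $T^{1/d}$, the difference $\sigma^+-\sigma^-$ therefore vanishes to order $d/2k(z)$. The order of vanishing is upper semicontinuous in $z$, whence $k(z)\ge k(0)$.

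Thus $k(z)\equiv k$. The points $x$ with coordinates $(\theta(z),z,\sigma_*(z))$ form an analytic hypersurface transversal to $r_1$. By step 1, $\nabla\lambda_1\cdot r_1$ vanishes on it to the exact order $2k-1$, with a positive leading coefficient. Taking the root of order $2k-1$ we obtain (A2). \eop

\section{A degenerate singularity in 2D}\label{s:4}

In this section $n=2$, and (A1), (A3) hold. We translate time so that {\it the blow-up occurs at $t=0$}. Assign to $\sigma,z,t$ the weights $1,2,4$, and denote by $O_j$ an analytic function whose Taylor series has only terms of weight $\ge j$.

The equations (\ref{free}) and (\ref{weak}) are preserved when the label $\sigma$, the two space coordinates and the density are multiplied by suitable constants. By (\ref{fs}) and (A3), we can arrange that
\begin{equation}\label{F}
f=f_*(t,z)+F+O_6,\qquad F=\sigma^5-\tfrac{16}3z\sigma^3+(\gamma z^2-t)\sigma,\qquad \gamma>\tfrac{64}5,
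\end{equation}
\begin{equation}\label{Ruw}
R=1+O_1,\qquad u=\kappa\sigma^2+\kappa'z+O_3,\qquad w=-\sigma+O_2,\qquad \kappa\ne0 .
\end{equation}
Here $f_*(t,z)=f(t,z,0)$ is divisible by $z^2$. Indeed, $z=\sigma=0$ corresponds to $x=0$ for all $t$, and there $f,f_z,u,u_\sigma$ vanish. The constant $\kappa$ is a nonzero multiple of $l_2\cdot D^2\bfw(0)(r_1,r_1)$, and the expansion of $w$ follows from $w=\LL f$. We shall use the notation
\begin{equation}\label{not}
\ell=t^{1/4},\qquad \zeta=z/\ell^2,\qquad q=|\zeta|+t,\qquad m_0(t)=2\ell,\qquad v_0(t)=\kappa\ell^2/3 ,
\end{equation}
and $z_+=\max(z,0)$.

\subsection{The one-dimensional model.}
Fix $(t,z)$ and put $t'=t-\gamma z^2$. An {\it admissible configuration} is a finite family of nondegenerate compact intervals with disjoint interiors, with two properties. On each interval, the mean of $F(t,z,\cdot)$ equals its value at both ends. Outside the interiors, $F_\sigma\ge0$. The first requirement is the equal area rule of one-dimensional sticky dynamics \cite{BG,ERS}.

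\begin{lemma}\label{l:conf}
An admissible configuration is empty if and only if $t'\le-\frac{64}5z_+^2$. Otherwise it is of one of two types.
\begin{itemize}
\item[(a)] A single interval $[-l,l]$, where $l^2$ is the larger root of
\begin{equation}\label{single}
l^4-\tfrac{16}3zl^2=t'.
\end{equation}
This requires $t'\ge-\frac{64}9z_+^2$.
\item[(b)] A pair of intervals $\pm[c-l,c+l]$, where $c>0$, $0<l^2\le z$, and
\begin{equation}\label{pair}
5c^2+3l^2=8z,\qquad t'=-\tfrac{64}5z^2+\tfrac{32}3zl^2-\tfrac{16}5l^4 .
\end{equation}
This requires $t'\le-\frac{16}3z^2$, with equality exactly when the two intervals touch.
\end{itemize}
\end{lemma}

\pf The first claim holds because $\min F_\sigma=-\frac{64}5z_+^2-t'$. On an interval $[c-l,c+l]$, the equal area rule means $\int F_\sigma=\int(\sigma-c)F_\sigma=0$, that is,
\[
t'=5c^4+10c^2l^2+l^4-16z\bigl(c^2+\tfrac13l^2\bigr),\qquad c\,(5c^2+3l^2-8z)=0 .
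\]
If $c=0$ we obtain (\ref{single}), and $F_\sigma(\pm l)=4l^4-\frac{32}3zl^2\ge0$ selects the larger root. If all intervals are centered at $0$, there is only one, and we are in case (a).

Suppose that an interval has $c\neq0$, say $c>0$. Then (\ref{pair}) holds, and
\[
F_\sigma(c\pm l)=\tfrac83\,c\,l^2(5c\pm3l).
\]
Hence $l\le5c/3$, or equivalently $l^2\le5z/3$. In this range, $t'$ is negative and strictly increasing in $l$. The set $\{F_\sigma<0\}$ thus has two components, containing $\pm\sqrt{8z/5}$. Each interval of the configuration contains at least one component. Since $c-l\ge-2c/3>-\sqrt{8z/5}$, ours contains only the right one. The left one lies in a second interval, whose center is negative. By monotonicity it has the same $l$, so it is the mirror image of the first. The interiors are disjoint when $l\le c$, that is, $l^2\le z$. \eop

The {\it sticky configuration} is, by definition, the pair when $z>0$ and $-\frac{64}5z^2<t'\le-\frac{16}3z^2$, the single interval when $t'>-\frac{16}3z_+^2$, and empty otherwise. Summing over its intervals, define
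\begin{equation}\label{V}
V(t,z)=\sum_I\int_I\Big(\sigma^2-\frac1{|I|}\int_I\sigma^2\Big)^2d\sigma=\sum_I\Big(\frac83c^2l^3+\frac8{45}l^5\Big).
\end{equation}
For $t>0$ one has $V(t,z)=\ell^5V(1,\zeta)$, where $V(1,\cdot)$ is bounded, compactly supported, and analytic near $0$. Call $V_4(t,z)$ the Taylor polynomial of degree $4$ of $V(t,\cdot)$ at $z=0$. Then $|V-V_4|\le C\ell^5\min(|\zeta|^4,|\zeta|^5)$, so that $\int_0^\infty|V-V_4|\,dt\le C|z|^{9/2}$.

\begin{lemma}\label{l:per}
One has $\displaystyle\int_0^\infty(V-V_4)(t,z)\,dt=\frac{2^{14}}{1575}\,z_+^{9/2}$.
\end{lemma}

\pf Along the family (\ref{single}) one has $V\,dt=dW$, with
\[
W(l,z)=\tfrac8{45}\bigl(\tfrac49l^9-\tfrac{32}{21}zl^7\bigr).
\]
For $z\le0$ and $t$ large, this gives $\int_0^tV\,dt=W(l(t,z),z)$. For $z>0$, along the family (\ref{pair}),
\[
V=\tfrac{128}{45}\,l^3(3z-l^2),\qquad dt=\tfrac{64}{15}\,l\,(5z-3l^2)\,dl .
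\]
The integral over $0<l<\sqrt z$ equals $\frac{2^{15}}{2025}z^{9/2}$. The pair then merges into an interval with $l=2\sqrt z$, where $W=\frac{2^{14}}{2835}z^{9/2}$. In both cases, for large $t$,
\[
\int_0^tV\,dt=W(l(t,z),z)+\Big(\frac{2^{15}}{2025}-\frac{2^{14}}{2835}\Big)z_+^{9/2}=W(l(t,z),z)+\frac{2^{14}}{1575}\,z_+^{9/2}.
\]
For small $\zeta$ there is a convergent expansion $W=\sum_{j\geq0}W_jz^jt^{9/4-j/2}$. The terms with $j\le4$ vanish at $t=0$, so their sum is $\int_0^tV_4\,dt$. The remainder tends to zero as $t\to\infty$. \eop

\subsection{Moments of a regular solution.}
Suppose that a regular solution is given. All statements below refer to a small time interval $t\le t_*$. For $j=0,1,2$ define
\begin{equation}\label{NM}
\begin{aligned}
N_j&=\sum_i\Big(m_iv_i^j-\int_{I_i}Ru^j\,d\sigma\Big),\\
M_j&=\sum_i\Big((h_i-f_*)\,m_iv_i^j-\int_{I_i}(f-f_*)Ru^j\,d\sigma\Big),
\end{aligned}
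\end{equation}
and set $K=f_{*,tt}N_0+2f_{*,tz}N_1+f_{*,zz}N_2$. These functions vanish where there are no layers, and we extend them by zero to all $z\in\R$ and $t<0$. They satisfy the analog of the equilibrium equations of a thin shell.

\begin{lemma}\label{l:mom}
(i) In the sense of distributions, also across $t=0$,
\begin{equation}\label{shell}
\begin{gathered}
\partial_tN_0+\partial_zN_1=0,\qquad \partial_tN_1+\partial_zN_2=0,\\
\partial_t^2M_0+2\partial_t\partial_zM_1+\partial_z^2M_2+K=0 .
\end{gathered}
\end{equation}
The same holds on any open set $\Omega'$ if one sums only over the layers in a subset $A'$ which is open and closed in $A\cap(\Omega'\times\R)$.

(ii) There are at most two layers over each point. On $A$ one has
\begin{equation}\label{ap}
|\sigma|+|w|+|\nu_i|\le C\ell,\qquad |z|+|u|+|v_i|\le C\ell^2,\qquad |f-f_*|\le C\ell^5 .
\end{equation}

(iii) For each $t>0$, over any $z$-interval of length at least $\ell^6$, the means of $|N_j|/\ell^{1+2j}$, $|M_j|/\ell^{6+2j}$ and $|K|/\ell^5$ are bounded by a constant. The same holds for the contribution of each layer.
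\end{lemma}

\pf (i) Restrict the sum in (\ref{weak}) to $A'$. By (\ref{free}), and since $f=Y$ on $\partial A$, the resulting distribution is supported on the closed set $\{(t,z,Y):(t,z,\sigma)\in A'\}$. The corresponding set for $A\setminus A'$ is disjoint from this one, because distinct layers have distinct heights. Hence (\ref{weak}) holds for $A'$ alone.

Test functions $\vp(t,z)$, with $\phi=1$ and $\phi=v$, give the first two equations. Next, add the identities for the pairs $(\phi,\vp)=(1,y_2\psi_t)$, $(v,y_2\psi_z)$, $(\nu,-\psi)$, where $\psi=\psi(t,z)$. The result is
\[
\partial_t^2(M_0+f_*N_0)+2\partial_t\partial_z(M_1+f_*N_1)+\partial_z^2(M_2+f_*N_2)=0 .
\]
In view of the first two equations, this is the third.

(ii) Since $\partial^5_\sigma f>0$, the set $\{\sigma: f_\sigma\le0\}$ has at most two components. By (\ref{F}), $f_\sigma\ge c(\sigma^4+z^2)-Ct$ for $t\geq 0$. The mean of $f_\sigma$ over a layer is nonpositive, so the mean of $\sigma^4+z^2$ is at most $Ct$. This bounds $\sigma$ and $z$ on the layer. The other bounds follow from (\ref{F}), (\ref{Ruw}) and (R2).

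(iii) Let $\bar m=\sum_i m_i$. By (\ref{ap}), $|N_0-\bar m|\le C\ell$ and $|N_1|\le C\ell^2(\bar m+\ell)$. Fix $(t_1,z_1)$ and set $X(t)=\int\bar m\,\exp(-|z-z_1|/t_1^{3/2})\,dz$. The first equation in (\ref{shell}) gives
\[
X(t)\le Ct_1^{7/4}+Ct_1^{-1}\int_0^tX\,dt\qquad\hbox{for a.e. }t\le t_1 .
\]
By Gronwall's lemma, $X(t)\le Ct_1^{7/4}$ for a.e.~$t\le t_1$. Fatou's lemma and (R1) extend this to $t=t_1$. So the means of $\bar m/\ell$ are bounded. We conclude by (\ref{ap}), recalling that $f_*$ is divisible by $z^2$. \eop

\subsection{The leading order.}
Given points $(t_k,z_k)$ with $q(t_k,z_k)\to0$, put $\ell_k=t_k^{1/4}$. To {\it zoom} at $(t_k,z_k)$ means to make the substitution
\begin{equation}\label{zoom}
t=\ell_k^4\,\hat t,\qquad z=z_k+\ell_k^6\,\hat z,
\end{equation}
and to divide $\sigma,m,w,\nu$ by $\ell_k$, $u,v$ by $\ell_k^2$, and $f,f_*,h$ by $\ell_k^5$. Hats are then dropped. This preserves (\ref{J}), (\ref{RH}), (\ref{shell}) and the functions $m_0,v_0$. As $k\to\infty$, locally with all derivatives,
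\begin{equation}\label{mod}
f-f_*\to\sigma^5-t\sigma,\quad R\to1,\quad u\to\kappa\sigma^2,\quad w\to-\sigma,\quad (f_{*,t},f_{*,z})\to0 .
\end{equation}
By (R3), $h_z$ and $v_z$ tend to zero locally uniformly on $\{t>0\}$.

\begin{lemma}\label{l:lead}
(i) For each $t>0$, as $\ve\to0+$, the functions $\ve^{-j-1/2}N_j(\ve^2t,\ve z)$ converge weakly, as measures in $z$, to $0$ for $j=0,1$ and to $-\kappa^2V(t,z)$ for $j=2$.

(ii) Where $q$ is small there is exactly one layer. As $q\to0$,
\[
\frac{\sigma^\pm}\ell\to\pm1,\qquad \frac{m-m_0}\ell\to0,\qquad \frac{v-v_0}{\ell^2}\to0,\qquad \frac{h-f_*}{\ell^5}\to0,\qquad \frac\nu\ell\to0 .
\]
\end{lemma}

\pf {\bf 1.} Let $\delta(t)\to0$ be a bound for the quantity in (R3) on $]0,2t]$, and put $L=(\delta(t)+t)^{-1/2}$. A compact $z$-interval ${\cal J}$ is {\it good} at time $t$ if it has length $L\ell^6$ and contains only ordinary points. Over a good interval, $z$ and $v_i$ vary by $o(\ell^2)$, and $h_i-f_*$ varies by $o(\ell^5)$. The ends $\sigma_i^\pm$ are continuous and solve $f=h_i$. Since $F$ is a monic polynomial in $\sigma$, they vary by $o(\ell)$.

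\step2 We claim that, for each layer separately, the means over ${\cal J}$ of $N_0/\ell$, $N_1/\ell^3$, $M_0/\ell^6$ tend to zero with $t$.

By (\ref{ap}), the free trajectory of an absorbed particle moves in $z$ by at most $C\ell^6$ up to time $t$. Let ${\cal J}'$ be the open interval obtained by shortening ${\cal J}$ by this amount at both ends. Each point of $A$ over $]-\infty,t[\,\times{\cal J}'$ is carried by the flow of $\LL$ into one of the layers over ${\cal J}$ at time $t$. This splits that part of $A$ into open and closed subsets, one for each layer, and (\ref{shell}) holds for each of them.

Take a cutoff $\vp(z)$ supported in ${\cal J}'$, equal to $1$ except within a distance $O(\ell^6)$ of the ends, with $|\vp^{(j)}|\le C\ell^{-6j}$. Integrating (\ref{shell}) in time and using Lemma~\ref{l:mom}(iii), at time $t$ we find
\[
\int N_0\vp=O(\ell^7),\qquad \int N_1\vp=O(\ell^9),\qquad \int M_0\vp=O(\ell^{12})+O(\ell^{13}|{\cal J}|).
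\]
Replacing $\vp$ by the indicator function of ${\cal J}$ gives errors of the same size. Since $|{\cal J}|=L\ell^6$ and $L\to\infty$, the claim follows.

Consider now good intervals at times $t_k\to0$, on which $\zeta$ tends to a finite limit $\bar\zeta$. Along a subsequence, the rescaled layers $I_i/\ell$ converge to intervals $\bar I_i$, and $v_i/\ell^2$, $(h_i-f_*)/\ell^5$ converge to constants. By the claim, the mean of $m_i/\ell$ tends to $|\bar I_i|$. If $|\bar I_i|>0$, the two constants are the means over $\bar I_i$ of $\kappa\sigma^2+\kappa'\bar\zeta$ and of $F(1,\bar\zeta,\cdot)$. Hence the nondegenerate $\bar I_i$ form an admissible configuration at $(1,\bar\zeta)$. Moreover, the mean of $N_2/\ell^5$ tends to $-\kappa^2$ times the sum (\ref{V}) for this configuration.

\step3 We show that the limit is the sticky configuration, except possibly at the value of $\bar\zeta$ where the pair merges. By Lemma~\ref{l:conf}, we only have to exclude premature merging. For $z>0$ consider the continuous function
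\[
\Delta(t,z)=\ell^{-5}\Big(Y\bigl(t,z,\sqrt{8z/5}\bigr)-Y\bigl(t,z,-\sqrt{8z/5}\bigr)\Big).
\]
By (R1), every $z$ lies within a distance $CL\ell^6$ of a good interval. In the range (\ref{ap}), $Y-f_*$ has Lipschitz constant $O(\delta/\ell+\ell^2)$ in $z$, and so varies by $o(\ell^5)$ over this distance. The limit values of $\Delta$ can therefore be read from the limit configurations in step 2. A single interval gives the value $0$. A pair gives the difference of the two heights, which is positive and depends continuously on $\bar\zeta$ as long as the intervals do not touch.

Fix $b_1<b_2$ with $\gamma-\frac{64}5<b_1<\gamma-\frac{64}9$ and $b_2<\gamma-\frac{16}3$. It follows that, for some $c>0$ and all small $z>0$, $\Delta(\cdot,z)$ takes no value in $[c,2c]$ on $[b_1z^2,b_2z^2]$. At $t=b_1z^2$ only the pair is admissible, so there $\Delta>2c$. By continuity $\Delta>2c$ on the whole interval, which excludes the single interval as a limit.

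To prove (i), divide the $z$-axis into intervals of length $L\ell^6$. All but a bounded number of them are good. Outside any fixed $\zeta$-neighborhood of the merging point, the means of $N_0/\ell$, $N_1/\ell^3$, $(N_2+\kappa^2V)/\ell^5$ over good intervals tend to zero uniformly. The remaining intervals are controlled by Lemma~\ref{l:mom}(iii).

\step4 If $q$ is small, then $\{f_\sigma\le0\}$ is a single interval, by (\ref{F}). So there is exactly one layer, and every such point lies in a good interval. Step 2, with $\bar\zeta=0$, gives the limits of $\sigma^\pm$, $v$, $h$ in (ii).

For the other two limits, zoom at a sequence with $q\to0$. By (\ref{J}) and (\ref{mod}), $J^\pm=(\ell\pm\nu)/4t+o(1)$, where $\nu$ is bounded. Along almost every trajectory $\dot z=v$ starting near $(1,0)$, for $1\le t\le2$ the equations (\ref{RH}) give
\[
\dot m=\dot m_0+o(1)(1+m),\qquad m\dot v=m_0\dot v_0+o(1).
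\]
Suppose that $m-m_0\ge c>0$ at $t=1$. Then $m-m_0\geq c/2$ on $[1,2]$ for large $k$. Since $\dot v_0\neq0$, the increment $|v(2)-v(1)|$ is then smaller than $|v_0(2)-v_0(1)|$ by a fixed amount. This contradicts $v\to v_0$. The case $m-m_0\le-c$ is excluded in the same way, and so $m\to m_0$.

Now (\ref{RH}) shows that $\DD\nu$ is locally bounded. Since $\DD(h-f_*)=\nu+o(1)$ and $h-f_*\to0$, we conclude that $\nu\to0$. \eop

\section{Non-existence of the singular curve}\label{s:5}

\begin{theorem}\label{t:non}
Let $n=2$, and let the initial data be analytic and satisfy {\bf (A1)} and {\bf (A3)}. Then there is no regular layered solution of (\ref{SP})--(\ref{ic}), on any neighborhood of the first singularity. In particular, there is none for the polynomial data (\ref{ex}).
\end{theorem}

\pf We assume that a regular solution exists, and keep the notation of Section~\ref{s:4}. The argument has three parts.
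\begin{itemize}
\item[(i)] We construct an approximate solution whose moments are polynomials in $z$, and write linear equations for the difference (steps 1--3).
\item[(ii)] We prove that the difference is $O(q^{35/8})$, by a rescaling argument in the manner of \cite{Si} (steps 4--6).
\item[(iii)] We test the linear equations against decaying solutions of the adjoint system, and reach a contradiction with Lemma~\ref{l:per} (steps 7--8).
\end{itemize}

\step1 Put $n_j=N_j/\ell^{1+2j}$ and $\mu_j=M_j/\ell^{6+2j}$. Consider a single layer whose ends are the simple roots of $f=h$ close to $\pm\ell$. By (\ref{F}) and (\ref{Ruw}), the quantities $n_j$, $\mu_j$, $K/\ell^5$ are analytic functions of
\[
\ell,\qquad\zeta,\qquad \hat m=m/\ell,\qquad \hat v=v/\ell^2,\qquad \hat h=(h-f_*)/\ell^5
\]
near the point $(0,0,2,\kappa/3,0)$. At this point $\bfn=(n_0,n_1,\mu_0)$ vanishes, and the integrals in (\ref{NM}) have zero derivative with respect to $\hat h$. For $N_j$ this holds because both ends move by the same amount and $\sigma^2$ is even. For $M_j$ it holds because $F$ vanishes at the ends. So, for fixed $\ell=\zeta=0$, the differentials at this point are $dn_j=d(\hat m\hat v^j)$ and $d\mu_j=\hat m\hat v^j\,d\hat h$.

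We can therefore use $\bfn$ in place of $(\hat m,\hat v,\hat h)$, and write
\begin{equation}\label{G}
(n_2,\mu_1,\mu_2,K/\ell^5)={\cal G}(\ell,\zeta,\bfn),
\end{equation}
with ${\cal G}$ analytic near the origin. At the origin, its differential with respect to $\bfn$ satisfies
\begin{equation}\label{dG}
dn_2=2\hat v\,dn_1-\hat v^2dn_0,\qquad d\mu_1=\hat v\,d\mu_0,\qquad d\mu_2=\hat v^2d\mu_0,\qquad \hat v=\kappa/3 .
\end{equation}
The values $\ell=0$, $\bfn=0$ correspond to the single interval of Lemma~\ref{l:conf}. Hence the first component of ${\cal G}(0,\zeta,0)$ is $-\kappa^2V(1,\zeta)$. By Lemma~\ref{l:lead}(ii), the given solution satisfies (\ref{G}) where $q$ is small.

\step2 Let ${\cal I}$ be the ideal of analytic germs in $(\ell,\zeta)$ generated by the monomials $\ell^i\zeta^j$ with $i+4j\ge20$. Its elements are $O(q^5)$, and it is preserved by the operators
\[
t\partial_t=\tfrac14(\ell\partial_\ell-2\zeta\partial_\zeta),\qquad \ell^6\partial_z=\ell^4\partial_\zeta .
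\]
Call $\Pi$ the operator that deletes from a Taylor series all monomials in ${\cal I}$. Given a polynomial $\bfn(\ell,\zeta)$ divisible by $\ell^4$, define $N_2,M_1,M_2,K$ by (\ref{G}), with the right side replaced by $\Pi{\cal G}(\ell,\zeta,\bfn(\ell,\zeta))$. Then define a new $\bfn$ by
\begin{equation}\label{iter}
\begin{gathered}
N_1=-\int_0^t\partial_zN_2,\qquad N_0=-\int_0^t\partial_zN_1,\\
M_0=-2\int_0^t\partial_zM_1-\int_0^t(t-s)\,(\partial_z^2M_2+K)(s,z)\,ds ,
\end{gathered}
\end{equation}
integrating in time with $z$ fixed. The integrals converge, since the degree in $\zeta$ is at most $4$ and the worst term is $\ell^5\zeta^4=z^4t^{-3/4}$. Counting powers, one sees that the new $\bfn$ is again a polynomial divisible by $\ell^4$, and that two inputs which agree modulo $\ell^i$ give outputs which agree modulo $\ell^{i+4}$. Since $\Pi$ annihilates the multiples of $\ell^{20}$, the iteration starting from $0$ becomes stationary.

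We mark its fixed point by a superscript $a$. The functions $N_j^a,M_j^a,K^a$ are defined for all $z\in\R$. Extended by zero for $t<0$, they are locally integrable and solve (\ref{shell}) exactly. The normalized functions $n_j^a,\mu_j^a,K^a/\ell^5$ are polynomials in $(\ell,\zeta)$, of degree at most $4$ in $\zeta$, and
\begin{equation}\label{na}
\bfn^a(0,\zeta)=0,\qquad n_2^a(0,\zeta)=-\kappa^2V_4(1,\zeta).
\end{equation}

For small $q$, let $m^a,v^a,h^a$ correspond to $\bfn^a$ as in step 1, and put $\nu^a=h^a_t+v^ah_z^a$. The exact moments (\ref{NM}) of this layer satisfy the three equations (\ref{shell}) up to errors $0$, $e_1\in\ell^{-1}{\cal I}$, $e_2\in\ell^{-2}{\cal I}$. The errors in the conservation laws (\ref{cons}) are then $0$ for the mass and $e_1$ for the tangential momentum. Using (\ref{leib}) with $\psi=f$ and $\psi=fu$, the error for the normal momentum is found to be
\[
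e_2+f_{*,z}\,e_1-\partial_z\bigl((h^a-f_*)e_1\bigr)\in\ell^{-2}{\cal I}.
\]
Consequently, after zooming at $(t_k,z_k)$, the approximate solution satisfies (\ref{RH}) with errors that are locally $O(q(t_k,z_k)^5)$.

\step3 Write $\wt N_j=N_j-N_j^a$, $\wt M_j=M_j-M_j^a$, $\wt K=K-K^a$, and
\[
E=\wt N_2-2v_0\wt N_1+v_0^2\wt N_0,\qquad E_1=\wt M_1-v_0\wt M_0,\qquad E_2=\wt M_2-v_0^2\wt M_0 .
\]
Let $\vp_0,\vp_1,\vp_2$ be Schwartz functions of $z$, vanishing for $t$ near $t_*$, and of class ${\cal C}^1,{\cal C}^1,{\cal C}^2$ respectively in $t\in[0,t_*]$. Define
\begin{equation}\label{adj}
\begin{gathered}
\psi_0=\vp_{0,t}-v_0^2\vp_{1,z},\qquad \psi_1=\vp_{1,t}+\vp_{0,z}+2v_0\vp_{1,z},\\
\psi_2=\vp_{2,tt}+2v_0\vp_{2,tz}+v_0^2\vp_{2,zz}.
\end{gathered}
\end{equation}
Since the differences solve (\ref{shell}) and vanish for $t<0$,
\begin{equation}\label{dual}
\iint\bigl(\wt N_0\psi_0+\wt N_1\psi_1+\wt M_0\psi_2\bigr)=-\iint\bigl(E\vp_{1,z}+2E_1\vp_{2,tz}+E_2\vp_{2,zz}+\wt K\vp_2\bigr).
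\end{equation}

Fix $q_0>0$ small. For $q\le q_0$ put
\[
\bfu=\Big(\frac{m-m^a}\ell,\ \frac{v-v^a}{\ell^2},\ \frac{h-h^a}{\ell^5},\ \frac{\DD(h-h^a)}\ell,\ \ell\,(h-h^a)_z\Big).
\]
By Lemma~\ref{l:lead}(ii) and (R3), $\bfu$ is bounded, and tends to zero uniformly as $q\to0$. Set
\[
{\sf e}=\frac{|E|}{\ell^5}+\frac{|E_1|}{\ell^8}+\frac{|E_2|}{\ell^{10}},\qquad {\sf d}=|\bfn-\bfn^a|+\frac{|\wt K|}{\ell^5}.
\]
From (\ref{G}), (\ref{dG}) and $\ell\le q^{1/4}$, for $q\le q_0$ we obtain
\begin{equation}\label{err}
{\sf e}\le C\bigl(q^{1/4}+|\bfu|\bigr)|\bfu|+Cq^5,\qquad {\sf d}\le C|\bfu|+Cq^5 .
\end{equation}

A {\it box} is a set $Q=[t_1,2t_1]\times[z_1-t_1^{3/2},z_1+t_1^{3/2}]$. We write $q_Q=q(t_1,z_1)$, so that $q_Q/2\le q\le3q_Q$ on $Q$. Call $Q$ {\it central} if $3q_Q\le q_0$. On the other boxes, Lemma~\ref{l:mom}(iii) and the bound on the degrees in step 2 yield
\begin{equation}\label{err2}
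\frac1{|Q|}\iint_Q({\sf e}+{\sf d})\le Cq_Q^4 .
\end{equation}

\step4 Let $\beta=35/8$. We claim that, for all central boxes,
\begin{equation}\label{dec}
[\bfu]_Q:=\Big(\frac1{|Q|}\iint_Q|\bfu|^2\Big)^{1/2}\le Cq_Q^\beta .
\end{equation}
If not, the finite numbers
\[
\Theta_k=\sup_{Q\ {\rm central}}\frac{[\bfu]_Q}{q_Q^\beta+1/k}
\]
tend to infinity. Choose central boxes $Q_k$, based at $(t_k,z_k)$, such that
\[
\alpha_k:=[\bfu]_{Q_k}\ge\tfrac12\Theta_k\bigl(q_k^\beta+1/k\bigr),\qquad q_k:=q_{Q_k}.
\]
Since $\bfu$ is bounded, $q_k\to0$. Zoom at $(t_k,z_k)$. Boxes are mapped to boxes, and $Q_k$ to $[1,2]\times[-1,1]$. The functions $\bfu,{\sf e},{\sf d},q$ keep their values at corresponding points. In the new variables,
\[
q\le q_k\,\hat q,\qquad \hat q:=(1+|z|)\,t^{-1/2}+t\ \ge1 .
\]
By the choice of $\alpha_k$, on central boxes $[\bfu]_Q\le2\alpha_k\hat q_Q^\beta$. Since $4<\beta<5$, the terms $q^5$ in (\ref{err}) and $q_Q^4$ in (\ref{err2}) are at most $Cq_Q^\beta\le C\alpha_k\hat q_Q^\beta/\Theta_k$. Each fixed box is eventually central, and on it $q$ and $\bfu$ tend to zero uniformly. Therefore, for every box,
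\begin{equation}\label{dom}
\frac1{\alpha_k|Q|}\iint_Q({\sf e}+{\sf d})\le C\hat q_Q^\beta,\qquad \lim_{k\to\infty}\frac1{\alpha_k}\iint_Q{\sf e}=0 .
\end{equation}
In the zoomed variables, consider
\[
\bfU=(U_1,\dots,U_5)=\frac1{\alpha_k}\Big(m-m^a,\ v-v^a,\ h-h^a,\ \DD(h-h^a),\ (h-h^a)_z\Big).
\]
This sequence is bounded in $L^2_{loc}(\{t>0\})$, and its norm on $[1,2]\times[-1,1]$ is bounded away from zero. We shall reach a contradiction by proving that it tends to zero strongly.

\step5 Let $\psi_0,\psi_1,\psi_2$ have Fourier transforms in $z$ that belong to ${\cal C}_c^\infty(]0,\infty[\,\times\R)$. After Fourier transformation, (\ref{adj}) is a system of linear ODEs whose coefficients are continuous up to $t=0$. Solving it backward from zero data at a large time, we obtain test functions $\vp_j$ that are independent of $k$. We use them in the zoomed version of (\ref{dual}), divided by $\alpha_k$.

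In the new variables, $|\wt K|\le\ell_k^7t^{5/4}{\sf d}$. On bounded time intervals, $|E|+|E_1|+|E_2|\le Ct^{5/4}{\sf e}$. Because $\beta<9/2$, the function $t^{5/4}\hat q^\beta(1+|z|)^{-7}$ is integrable on bounded time intervals. Tiling by boxes and using (\ref{dom}), we see by dominated convergence that the right side of (\ref{dual}) is $o(\alpha_k)$.

The bound on ${\sf d}$ in (\ref{dom}) grows only polynomially in $z$. By approximation in the Schwartz topology, the left side of (\ref{dual}) is thus $o(\alpha_k)$ for all $\psi_j\in{\cal C}^\infty_c(\{t>0\})$. Hence $(\bfn-\bfn^a)/\alpha_k$, which is bounded in $L^2_{loc}$, tends to zero weakly. By step 1, the first three components of $\bfu$ are obtained by multiplying $\bfn-\bfn^a$ by a matrix that converges locally uniformly to a constant. We conclude that
\begin{equation}\label{wk}
U_1,\ U_2,\ U_3\rightharpoonup0\qquad\hbox{in }L^2_{loc}.
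\end{equation}

\step6 To obtain strong convergence, we subtract the equations (\ref{RH}) for the exact and the approximate solution. By (\ref{J}), these express $\DD m+mv_z$, $\DD v$, $\DD\nu$ as functions of $(t,z,m,v,h-f_*,\nu,h_z)$. By (\ref{mod}), these functions converge in ${\cal C}^1$ near the limiting state $m=m_0$, $v=v_0$, $h-f_*=\nu=h_z=0$. At that state,
\[
J^\pm=\frac\ell{4t},\qquad \frac{\partial J^\pm}{\partial h_z}=\pm\dot v_0,\qquad u^\pm-v=\frac23\kappa\ell^2,\qquad w^\pm-\nu=\mp\ell .
\]
So the derivatives with respect to $(m,h_z)$ are $(-\dot v_0/m_0,\,0)$ for $\DD v$, and $(0,\,-\dot v_0)$ for $\DD\nu$.

The derivatives of the approximate solution are locally bounded, $h^a_z\to0$, and its errors are $O(q_k^5)=o(\alpha_k)$. Moreover $\nu-\nu^a=\alpha_k(U_4+h_z^aU_2)$. Therefore, locally,
\begin{equation}\label{diff}
\begin{gathered}
\DD U_1+m^a\partial_zU_2=O(1+|\bfU|),\\
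\Big|\DD U_2+\frac{\dot v_0}{m_0}U_1\Big|+\bigl|\DD U_4+\dot v_0U_5\bigr|\le C\bigl(|U_2|+|U_3|+|U_4|\bigr)+o(1)\bigl(1+|\bfU|\bigr).
\end{gathered}
\end{equation}

Introduce Lagrangian coordinates $z=Z(t,\eta)$, where $Z_t=v$ and $Z(1,\eta)=\eta$. Then $\DD$ becomes $\partial_t$. Locally uniformly, $Z$ converges, $Z_\eta\to1$ and $Z_{\eta t}\to0$. In particular (\ref{wk}) is preserved. Consider the two pairs
\[
(p,r)=\bigl(Z_\eta U_1/m^a,\ U_2\bigr),\qquad (p,r)=(-Z_\eta U_5,\ U_4)=(-\partial_\eta U_3,\ \partial_tU_3).
\]
For each $k$ the function $r$ is locally Lipschitz. By (\ref{diff}), for both pairs the sequences $p$, $r$, $r_t$, $p_t+r_\eta$ are bounded in $L^2_{loc}$. Moreover $|r_t\pm\dot v_0p|$ satisfies the second bound in (\ref{diff}), with the plus sign for the first pair and the minus sign for the second.

Mollifying $r$ in $t$ at scale $\epsilon$ changes it by $O(\epsilon)$ in $L^2_{loc}$. For fixed $\epsilon$ the mollified sequence is bounded in $H^1_{loc}$, because $r_\eta=(p_t+r_\eta)-p_t$. Thus $U_2$ and $U_4$ are precompact in $L^2_{loc}$. So is $U_3$, which is bounded in $H^1_{loc}$. By (\ref{wk}) and $U_4=\partial_tU_3$, all three tend to zero strongly. Hence $r_t\pm\dot v_0p\to0$ in $L^2_{loc}$. For every cutoff $\chi\geq0$,
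\[
\iint\chi\,p\,r_t=-\iint\bigl(\chi_tp+\chi(p_t+r_\eta)\bigr)r-\frac12\iint\chi_\eta r^2\longrightarrow0 .
\]
It follows that $\iint\chi\,\dot v_0\,p^2\to0$. Since $\kappa\ne0$, the function $\dot v_0$ does not vanish, and $p\to0$ strongly. Thus $\bfU\to0$ in $L^2_{loc}$, and this contradiction proves (\ref{dec}).

Combining (\ref{dec}) with (\ref{err}) and (\ref{err2}), and returning to the original variables, for all boxes we obtain
\begin{equation}\label{Efin}
\frac1{|Q|}\iint_Q\frac{|E|}{\ell^5}\le Cq_Q^{37/8}.
\end{equation}
What matters is that $37/8>9/2$.

\step7 We now solve the first two equations in (\ref{adj}) with $\psi_0=\psi_1=0$. In terms of $\Phi=\vp_0+v_0\vp_1$ they read
\[
(\partial_t+v_0\partial_z)\Phi=\dot v_0\,\vp_1,\qquad (\partial_t+v_0\partial_z)\vp_1=-\Phi_z .
\]
For $\xi\ne0$, let $b$ be the cube root of $-\frac23i\kappa\xi$ with $|\arg b|=\pi/6$. In terms of the Airy function, which satisfies ${\rm Ai}''(s)=s\,{\rm Ai}(s)$ and ${\rm Ai}'(0)\ne0$, a solution is
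\[
(\vp_1,\Phi)=\frac{\exp\bigl(i\xi(z-\frac29\kappa t^{3/2})\bigr)}{{\rm Ai}'(0)}\ \Big({\rm Ai}'(b\sqrt t),\ \frac\kappa{3b}\,{\rm Ai}(b\sqrt t)\Big).
\]
Together with its $\xi$-derivatives, it decays like $\exp(-ct^{3/4})$, locally uniformly for $\xi\ne0$.

Let $\psi(z)$ be any function whose Fourier transform lies in ${\cal C}_c^\infty(\R\setminus\{0\})$. By superposition we obtain a solution with $\vp_1(0,z)=\psi(z)$ and, for every $N$,
\begin{equation}\label{rap}
|\vp_0|+|\vp_1|+|\vp_{1,z}|\le C_N\bigl(1+|z|+t^{3/2}\bigr)^{-N}.
\end{equation}
By (\ref{adj}), it is ${\cal C}^1$ up to $t=0$. For every $\ve>0$, the pair $(\ve^{1/3}\vp_0,\vp_1)(\ve^{-2/3}t,z/\ve)$ is again a solution.

\step8 Multiply this pair by a fixed cutoff $\chi(t)$, equal to $1$ near $t=0$ and to $0$ for $t\ge t_*/2$. Insert it in (\ref{dual}), with $\vp_2=0$. Only the terms containing $\chi'$ remain on the left side, and by (\ref{rap}) they are $O(\ve^N)$ for every $N$. Hence
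\begin{equation}\label{zero}
\lim_{\ve\to0}\ \ve^{-11/2}\iint\chi(t)\,E(t,z)\,\vp_{1,z}\bigl(\ve^{-2/3}t,\,z/\ve\bigr)\,dz\,dt=0 .
\end{equation}
Split the integral at $t=\Lambda\ve^2$, with $\Lambda$ large. Note that $|z|+t^{3/2}=q\sqrt t$, and that $t$ and $q$ vary by bounded factors on each box. By (\ref{Efin}) and (\ref{rap}), the part with $t\ge\Lambda\ve^2$ is at most
\[
C\ve^{-11/2}\int_{\Lambda\ve^2}^\infty\!\int t^{5/4}q^{37/8}\Big(1+\frac{q\sqrt t}\ve\Big)^{-7}dz\,dt\ \le\ C\ve^{1/8}\int_{\Lambda\ve^2}^\infty t^{-17/16}\,dt\ \le\ C\Lambda^{-1/16}.
\]
For small $\ve$, the other part equals
\[
\int_0^\Lambda\!\int\ve^{-5/2}E(\ve^2t,\ve z)\ \vp_{1,z}(\ve^{4/3}t,z)\,dz\,dt .
\]
By Lemma~\ref{l:lead}(i) and (\ref{na}), this converges to $-\kappa^2\int_0^\Lambda\!\int(V-V_4)\psi'\,dz\,dt$. To justify the passage to the limit, observe that the terms coming from the exact solution have bounded support and bounded $L^1$ norm in $z$, by Lemma~\ref{l:mom}. Those coming from the approximate solution are bounded by $C_\Lambda t^{-3/4}(1+|z|)^4$.

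Letting $\ve\to0$ and then $\Lambda\to\infty$, from (\ref{zero}) and Lemma~\ref{l:per} we obtain
\[
\int z_+^{9/2}\,\psi'(z)\,dz=0
\]
for every $\psi$ as in step 7. The Fourier transform of $z_+^{7/2}$ would then be supported at the origin, and $z_+^{7/2}$ would be a polynomial. This contradiction proves the theorem. \eop

Finally, we combine the two theorems.

\begin{corollary}\label{c:sharp}
Let $n=2$, and let the initial data be analytic and satisfy {\bf (A1)}. If (\ref{cusp}) holds, then a regular layered solution exists. If (\ref{cusp}) fails, then $\bfw$ is the uniform limit, on a complex neighborhood of $x_0$, of analytic fields which satisfy {\bf (A1)} with the same $x_0,t_0$, and for which no regular layered solution exists, whatever the positive analytic density.
\end{corollary}

\pf The first statement is part of Theorem~\ref{t:ex}. For the second, we use the coordinates of Section~\ref{s:2} at the time $t_0$, and write
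\[
x+t_0\bfw(x)=\bigl(z(x),\,f(z(x),x_2)\bigr).
\]
By (\ref{fs}), $f_\sigma\ge0$ near the origin, and $f_\sigma=f_{\sigma\sigma\sigma}=0$ at the origin. Nonnegativity forces the Taylor series of $f_\sigma$ to begin with a nonnegative form $c_0\sigma^4+c_1z\sigma^2+c_2z^2$, followed by terms of weight at least $5$. Set
\[
z^\ve=z(x)+\ve x_2^2,\qquad f^\ve(z,\sigma)=f(z,\sigma)+\ve(\sigma^5+z^2\sigma)+\ve^2z\sigma^3,
\]
and define $\bfw^\ve$ by $x+t_0\bfw^\ve(x)=\bigl(z^\ve,f^\ve(z^\ve,x_2)\bigr)$. Then $D\bfw^\ve(0)=D\bfw(0)$. For all small $\ve>0$ we have $\partial^2_{x_2}z^\ve(0)\ne0$, and the leading form of $f_\sigma^\ve$ is positive definite in $(\sigma^2,z)$, with a nonzero middle coefficient. By (\ref{fs}), $\bfw^\ve$ satisfies (A1) and (A3), so Theorem~\ref{t:non} applies. \eop

\begin{thebibliography}{99}

\bibitem{AR} A.~I.~Aptekarev and Yu.~G.~Rykov, Emergence of a hierarchy of singularities in zero-pressure media. Two-dimensional case. {\it Math. Notes} {\bf 112} (2022), 495--504.

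\bibitem{BaG} M.~S.~Baouendi and C.~Goulaouic, Singular nonlinear Cauchy problems. {\it J. Differential Equations} {\bf 22} (1976), 268--291.

\bibitem{BG} Y.~Brenier and E.~Grenier, Sticky particles and scalar conservation laws. {\it SIAM J. Numer. Anal.} {\bf 35} (1998), 2317--2328.

\bibitem{BCH1} A.~Bressan, G.~Chen, and S.~Huang, Generic singularities for 2D pressureless flow. arXiv:2307.11602.

\bibitem{BCH2} A.~Bressan, G.~Chen, and S.~Huang, The initial stages of a generic singularity for a 2D pressureless gas. arXiv:2408.06877.

\bibitem{BN} A.~Bressan and T.~Nguyen, Non-existence and non-uniqueness for multidimensional sticky particle systems. {\it Kinet. Relat. Models} {\bf 7} (2014), 205--218.

\bibitem{CEH} G.~Chen, F.~El-Katri, and S.~Huang, Development of singular surfaces and formation of generic singularities in 3D pressureless flows. arXiv:2610.34958.

\bibitem{ERS} W.~E, Yu.~G.~Rykov, and Ya.~G.~Sinai, Generalized variational principles, global weak solutions and behavior with random initial data for systems of conservation laws arising in adhesion particle dynamics. {\it Comm. Math. Phys.} {\bf 177} (1996), 349--380.

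\bibitem{GT} R.~G\'erard and H.~Tahara, Nonlinear singular first order partial differential equations of Briot--Bouquet type. {\it Proc. Japan Acad. Ser. A} {\bf 66} (1990), 72--74.

\bibitem{Li} F.~Li, On systems of partial differential equations of Briot--Bouquet type. {\it Bull. Aust. Math. Soc.} {\bf 98} (2018), 122--133.

\bibitem{Sh} V.~M.~Shelkovich, Multidimensional delta-shock waves and the transportation and concentration processes. arXiv:0803.3549.

\bibitem{Si} L.~Simon, Schauder estimates by scaling. {\it Calc. Var. Partial Differential Equations} {\bf 5} (1997), 391--407.

\bibitem{YZ} H.~Yin and L.~Zhu, The shock formation and optimal regularities of the resulting shock curves for 1-D scalar conservation laws. arXiv:2103.07837.

\bibitem{Z} Ya.~B.~Zeldovich, Gravitational instability: an approximate theory for large density perturbations. {\it Astron. Astrophys.} {\bf 5} (1970), 84--89.

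\end{thebibliography}
\end{document}
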